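\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\ep{\varepsilon}
\newcommand\ii{\mathrm i}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Distance-avoiding sets]
{On the convergence rate of upper bounds for distance-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be the largest density of a measurable subset of $\R^n$ or $S^n$,
$n\ge2$, that avoids finitely many given distances. The best upper bounds on
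$\alpha$ combine harmonic analysis with constraints on $k$ points at a time.
Such bounds are known to become exact in the limit. We prove that their error
is at most $\exp(-c(\log k)^{1/3}(\log\log k)^{-2/3})$, so that
quasi-polynomially many points in $1/\ep$ give precision $\ep$. This covers the
unit distance problem of Moser and Erd\H os and Witsenhausen's problem. The
main step is a removal lemma for distances with a quasi-polynomial bound. It
also makes Bukh's supersaturation theorem quantitative.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$. Let $X$ be either $\R^n$ with Lebesgue measure, or the
unit sphere $S^n\subseteq\R^{n+1}$ with its geodesic distance and its uniform
probability measure. All sets and functions are Borel, $|E|$ is the measure of
$E$, and $\langle f,g\rangle:=\int_Xfg$. Fix also a non-empty finite set $D$ of
positive numbers, which are less than $\pi$ if $X=S^n$. A set $E\subseteq X$
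\emph{avoids} $D$ if $\dist(x,y)\notin D$ for all $x,y\in E$. We write $\alpha$
for the supremum of the measures (if $X=S^n$) or of the upper densities (if
$X=\R^n$) of the sets avoiding $D$. Constants in the $O$-notation depend only
on $X$ and $D$.

For $X=\R^n$ and $D=\{1\}$, the number $\alpha$ is usually called $m_1(\R^n)$.
Its study goes back to Moser and Erd\H os, and $1/\alpha$ is a lower bound for
the measurable chromatic number of $\R^n$. The case $X=S^n$, $D=\{\pi/2\}$ is
Witsenhausen's problem \cite{wit}.

Upper bounds for $\alpha$ are expressed through the spherical functions
$\Omega_s$. For $X=\R^n$ and real $s\ge0$, the number $\Omega_s(r)$ is the mean
of $\cos(sr\xi_1)$ over the unit vectors $\xi\in\R^n$. For $X=S^n$ and integer
$s\ge0$, it is the zonal spherical harmonic of degree $s$ at distance $r$ from
its pole, normalized by $\Omega_s(0)=1$. A probability measure $\nu$ on these
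parameters $s$ defines a positive semidefinite kernel
$$A_\nu(x,y):=\int\Omega_s(\dist(x,y))\,d\nu(s)\qquad(x,y\in X).$$
A matrix is \emph{completely positive} if it is a sum of matrices $vv^T$ where
the vectors $v$ have nonnegative entries.

\begin{definition}\label{hierarchy}
For $k\ge1$, let $\vartheta_k$ be the supremum of $\nu(\{0\})$ over all $\nu$
such that
\begin{enumerate}[(i)]
\item $A_\nu(x,y)=0$ whenever $\dist(x,y)\in D$, and
\item $(A_\nu(x_i,x_j))_{i,j=1}^k$ is completely positive for all
$x_1,\dots,x_k\in X$.
\end{enumerate}
Imposing (ii) for all $k$ at once defines $\vartheta_\infty$.
\end{definition}

We have $\vartheta_1\ge\vartheta_2\ge\dots\ge\vartheta_\infty\ge\alpha$. To see
the last inequality, take a set of density $a>0$ that avoids $D$ (a periodic
one if $X=\R^n$) and move it by a random isometry. The probability that it
contains both $x$ and $y$ has the form $aA_\nu(x,y)$, where $\nu$ satisfies (i)
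and (ii), and $\nu(\{0\})=a$.

The number $\vartheta_1$ is the analogue of the Lov\'asz theta number introduced
in \cite{bnov,ov}. Later improvements come from constraints on finite point
sets like (ii). For instance, the proof of Erd\H os's conjecture
$m_1(\R^2)<1/4$ in \cite{acm} uses stronger constraints of this kind on $23$
points. The following theorem from \cite{dov} shows that nothing is lost in
the limit.

\begin{theorem}[DeCorte, de Oliveira Filho, Vallentin]\label{exact}
If $D$ consists of one distance, then $\vartheta_\infty=\alpha$.
\end{theorem}

Building on this, Bekker, Kuryatnikova, de Oliveira Filho and Vera \cite{bkov}
extended the hierarchies of polynomial optimization, among them Lasserre's, to
distance-avoiding sets in compact spaces and proved that they converge. See
also \cite{bek}.

A related qualitative result concerns sets that almost avoid $D$. For $r\in D$,
let $T_rf(x)$ be the mean of $f$ over the points at distance $r$ from $x$, and
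put
$$T:=\sum_{r\in D}T_r\qquad\text{and}\qquad e(E):=\langle1_E,T1_E\rangle.$$
Thus $e(E)$ measures the forbidden pairs in $E$. By a \emph{window} we mean
$W=S^n$ if $X=S^n$, and $W=[0,R]^n$ with $R\ge1$ if $X=\R^n$. The next theorem
is from \cite{buk} for $\R^n$; for spheres see \cite{cas}.

\begin{theorem}[Bukh, Castro-Silva]\label{super}
For each $\ep>0$ there is $\delta>0$ such that, in every large enough window
$W$, all $E\subseteq W$ with $|E|\ge(\alpha+\ep)|W|$ satisfy
$e(E)\ge\delta|W|$.
\end{theorem}

Theorems \ref{exact} and \ref{super} are proved by limit arguments. We know of
no published estimate for $\vartheta_k-\alpha$ that tends to zero, nor for
$\delta$ in terms of $\ep$. This article supplies both, without using the two
theorems. For $0<\ep\le1/10$, put
$$L(\ep):=\Bigl(\log\frac1\ep\Bigr)^3\Bigl(\log\log\frac1\ep\Bigr)^2.$$

\begin{theorem}\label{rate}
There is $c>0$, depending on $X$ and $D$, such that for all $k\ge3$,
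$$0\le\vartheta_k-\alpha\le
\exp\left(-c\,\frac{(\log k)^{1/3}}{(\log\log k)^{2/3}}\right).$$
\end{theorem}

Equivalently, $k=e^{O(L(\ep))}$ points suffice for precision $\ep$. We derive
this from the following removal lemma.

\begin{theorem}\label{removal}
There is $c>0$, depending on $X$ and $D$, with the following property. Let
$0<\ep\le1/10$, let $W$ be a window, and let $E\subseteq W$ satisfy
$$e(E)\le e^{-cL(\ep)}|W|.$$
Then there is $E'\subseteq E$ with $|E\setminus E'|\le\ep|W|$ and
$$|\dist(x,y)-r|\ge e^{-cL(\ep)}\qquad\text{for all }x,y\in E'\text{ and }r\in D.$$
\end{theorem}

In particular, Theorem \ref{super} holds with $\delta=e^{-O(L(\ep))}$. Theorem
\ref{removal} has content even when $e(E)=0$. It then says that a set avoiding
$D$ does so with an explicit margin once a small part is deleted.

Our bounds are quasi-polynomial in $1/\ep$. We do not know whether $L(\ep)$ can
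be replaced by $\log(1/\ep)$, and we make no claim that the exponent $3$ is
optimal. We also do not track how $c$ depends on $n$ and $D$.

The work closest to our method is that of Cohen, Pohoata and Zakharov
\cite{cpz}. They consider pairs consisting of a point in the plane and a line
through it, and bound from below the number of incidences between all the
points and all the lines. From them we take the anisotropic cells in the space
of pairs, the passage to a cell of large weighted mass, and the use of the
high-low method (see also \cite{gsw}) inside that cell. Their theorem needs two
non-concentration exponents whose sum exceeds $3$. The pairs arising in Theorem
\ref{removal} only give the critical sum $3$. We get past this endpoint with a
strictly convex weight and with long ranges of scales on which $E$ has few
holes. Searching for scales at which a dense set looks uniform is an idea of
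Bourgain \cite{bou}; an anisotropic variant occurs in \cite{kos}.

The hypothesis $n\ge2$ is needed in Theorem \ref{removal}. For odd $m$, the
union of the intervals $[2j/m,(2j+1)/m)$, $j\in\Z$, avoids the distance $1$ in
$\R$. A subset avoiding it with margin $2/m$ cannot meet two of these intervals
that differ by a shift of $1+1/m$. It therefore loses a fixed proportion of the
measure, however large $m$ is.

Section \ref{convergence} deduces Theorem \ref{rate} from Theorem
\ref{removal}, and Section \ref{proof} proves Theorem \ref{removal}.

\section{Convergence rate of the hierarchy}\label{convergence}

In this section, $0<\ep\le1/10$, and $W$ is the window $S^n$ or $[0,R]^n$ with
$R:=\lceil1/\ep\rceil$. A subset of $[0,R]^n$ that avoids $D$ still does so when
it is repeated with period $R+2\max D$. Hence
\begin{equation}\label{window}
|E|\le(\alpha+O(\ep))|W|\qquad\text{for all $E\subseteq W$ avoiding $D$.}
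\end{equation}

We first replace the constraint by a penalty term. The resulting inequality is
a continuous relative of the Motzkin--Straus theorem \cite{ms}. The technique
of reading off the weight of a penalty from an error bound is used by Nie and
Schweighofer \cite[Section 3]{ns}, whose error bound is the \L ojasiewicz
inequality.

\begin{lemma}\label{penalty}
There are $a=\alpha+O(\ep)$ and $1\le\lambda\le e^{O(L(\ep))}$ such that all
nonnegative $f\in L^2(X)$ vanishing outside $W$ satisfy
$$\Bigl(\int f\Bigr)^2\le
|W|\bigl(a\langle f,f\rangle+\lambda\langle f,Tf\rangle\bigr).$$
\end{lemma}

\begin{proof}
Put $\lambda:=\ep^{-2}e^{cL(\ep)}$ with $c$ from Theorem \ref{removal}. We may
assume $\int f=|W|$. Let $E:=\{f\ge\ep\}$. If $e(E)>e^{-cL(\ep)}|W|$, then
$\lambda\langle f,Tf\rangle\ge\lambda\ep^2e(E)\ge|W|$, which suffices.
Otherwise, Theorem \ref{removal} and (\ref{window}) give
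$|E|\le(\alpha+O(\ep))|W|$. The claim then follows from
$$(1-\ep)^2|W|^2\le\Bigl(\int_Ef\Bigr)^2\le|E|\,\langle f,f\rangle.\qedhere$$
\end{proof}

For $0<\rho\le1$ and $x\in X$, let $\phi_x$ be the uniform probability density
on the ball of radius $\rho$ around $x$. The next lemma says that condition (i)
is stable under this smoothing, uniformly in $\nu$.

\begin{lemma}\label{smooth}
If $\nu$ satisfies (i) in Definition \ref{hierarchy}, then for all $x\in X$,
$$\int_X\langle\phi_x,T\phi_y\rangle A_\nu(x,y)\,dy=O(\sqrt\rho).$$
\end{lemma}

\begin{proof}
We use the classical estimates
$$|\Omega_s|\le1,\qquad 1-\Omega_s(r)\le\frac{s^2r^2}2,\qquad
|\Omega_s(r)|=O(s^{-1/2})\quad\text{for }r\in D,\ s>0.$$
On the sphere, the second one follows from Bernstein's inequality, as
$\Omega_s$ is an even trigonometric polynomial of degree $s$. For the third
one, see \cite[Section 1.71 and Theorem 8.21.8]{sze}.

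The function $\Omega_s(\dist(x,\cdot))$ is an eigenfunction of the spherical
mean of radius $r$, with eigenvalue $\Omega_s(r)$. So it is also an
eigenfunction of the mean $P$ over balls of radius $\rho$, with an eigenvalue
$p_s$ that satisfies
$$0\le1-p_s^2\le\min\{1,s^2\rho^2\}\le\sqrt{s\rho}.$$
The integral in the lemma is the value of $PTPA_\nu(x,\cdot)$ at $x$. By (i),
this equals
$$\sum_{r\in D}\int p_s^2\,\Omega_s(r)\,d\nu(s)
=\sum_{r\in D}\int(p_s^2-1)\,\Omega_s(r)\,d\nu(s)=O(\sqrt\rho).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Take $a$ and $\lambda$ from Lemma \ref{penalty} and put
$\rho:=(\ep/\lambda)^2$. Let $W^\circ$ be $S^n$ or $[1,R-1]^n$, so that
$|W|/|W^\circ|=1+O(\ep)$. For $x,y\in W^\circ$, define
$$Z(x,y):=|W|\bigl(a\langle\phi_x,\phi_y\rangle
+\lambda\langle\phi_x,T\phi_y\rangle\bigr)-1.$$
Then $Z(x,x)\le B$ for some $B=O(\lambda|W|\rho^{-n})=e^{O(L(\ep))}$. Lemma
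\ref{penalty}, applied to $f=\sum_iv_i\phi_{x_i}$, gives
\begin{equation}\label{copositive}
\sum_{i,j=1}^kv_iv_jZ(x_i,x_j)\ge0\qquad
\text{for all }x_i\in W^\circ\text{ and }v_i\ge0.
\end{equation}

Now let $k\ge2$, let $\nu$ satisfy (i) and (ii), and write $A:=A_\nu$. Note that
$0\le A\le1$ and $A(x,x)=1$. By (ii) and (\ref{copositive}), we have
$\sum_{i,j}Z(x_i,x_j)A(x_i,x_j)\ge0$. We average this over
$x_1,\dots,x_k\in W^\circ$. Denoting the mean over $W^\circ\times W^\circ$ by
$\E$, we obtain
\begin{equation}\label{average}
\E(ZA)\ge-\frac B{k-1}.
\end{equation}
The kernel $A-\nu(\{0\})$ is positive semidefinite, so $\nu(\{0\})\le\E A$. We
combine this with (\ref{average}), Lemma \ref{smooth} and
$\int_X\langle\phi_x,\phi_y\rangle\,dy=1$ and get
$$\nu(\{0\})\le\frac{|W|}{|W^\circ|}\bigl(a+O(\lambda\sqrt\rho)\bigr)
+\frac B{k-1}\le\alpha+O(\ep)+\frac B{k-1}.$$
Hence there is a constant $c'$ such that $\vartheta_k\le\alpha+O(\ep)$ whenever
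$\log k\ge c'L(\ep)$. For large $k$, this allows us to take for $\log(1/\ep)$ a
small constant multiple of $(\log k)^{1/3}(\log\log k)^{-2/3}$. The finitely
many other $k$ are covered by decreasing $c$, because
$\vartheta_k-\alpha\le1-\alpha<1$.
\end{proof}

\begin{remark}
Condition (ii) was used only to get $A\ge0$ and (\ref{average}). By
(\ref{copositive}), the kernel $Z':=Z+B/(k-1)$ satisfies
$\sum_{i\ne j}Z'(x_i,x_j)\ge0$ for all $x_1,\dots,x_k$. On the sphere, Theorem
\ref{rate} therefore remains true if (ii) is weakened to the requirement that
$\iint Z'A_\nu\ge0$ for every continuous symmetric kernel $Z'$ with this
property. Conditions of this P\'olya type underlie the convergence proofs in
\cite{bkov}.
\end{remark}

The margin in Theorem \ref{removal} also gives a rate for approximation from
below. Bukh \cite{buk} showed that $\alpha$ is computable for $X=\R^n$. By the
next corollary, precision $\ep$ is reached by a search in a finite graph with
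$e^{O(L(\ep))}$ vertices.

\begin{corollary}
Partition $W$ into finitely many cells of diameter less than
$\frac12e^{-cL(\ep)}$, with $c$ from Theorem \ref{removal}. The largest union of
cells that avoids $D$ has measure $(\alpha+O(\ep))|W|$.
\end{corollary}

\begin{proof}
The upper bound is (\ref{window}). For the lower bound, choose $E\subseteq W$
avoiding $D$ with $|E|\ge(\alpha-\ep)|W|$. In $\R^n$, such a set is found by
averaging over translations. Take $E'$ from Theorem \ref{removal}. The union of
the cells that meet $E'$ avoids $D$.
\end{proof}

\section{The proof}\label{proof}

We now prove Theorem \ref{removal}. If no small set meets all forbidden pairs,
then there is a large matching of forbidden pairs, and we have to turn it into
a lower bound for $e(E)$. This is done with
\begin{itemize}
\item a large sieve inequality, which controls high frequencies,
\item a porosity estimate, which controls low frequencies, and
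\item a choice of scales at which both apply.
\end{itemize}

We work in a local model. Put $d:=n-1$ and write $p=(p',p_n)\in\R^d\times\R$.
Distances in the model refer to the maximum norm, and
$B(p,r):=p+[-r,r]^n$. Fix a smooth function $\kappa\colon\R^d\times\R^d\to\R$
such that, for some $c_0>0$,
\begin{equation}\label{twist}
|\nabla_{q'}\kappa(p',q')-\nabla_{q'}\kappa(\tilde p',q')|\ge c_0|p'-\tilde p'|
\qquad\text{for all }p',\tilde p',q'.
\end{equation}
For $p,q\in\R^n$ and $E,F\subseteq\R^n$, put
\begin{align*}
\Phi(p,q)&:=p_n-q_n+\kappa(p',q'),\\
\mathcal I(E,F)&:=\iint1_E(p)\,1_F\bigl(q',p_n+\kappa(p',q')\bigr)\,dp\,dq'.
\end{align*}
Until we return to $X$ at the end of the section, implicit constants depend on
$n$ and $\kappa$, and $a\lesssim b$ means $a=O(b)$.

\begin{proposition}\label{local}
For every small enough $\ep>0$, there is an integer $N=O(L(\ep))$ with the
following property. If $E,F\subseteq[0,1)^n$ and $\mathcal I(E,F)<2^{-nN}$, then
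one can delete a set of measure at most $3\ep$ from each of $E$ and $F$ so that
$|\Phi|>2^{-N}$ on the product of the remaining sets.
\end{proposition}

The first lemma is a form of the double large sieve \cite{bi} with a nonlinear
phase. Its proof is H\"ormander's argument from \cite{hor}.

\begin{lemma}\label{sieve}
Let $0<u,w\le1\le\Lambda$ and $\Lambda/2\le|\lambda|uw\le2\Lambda$. Let
$F,G\in L^1(\R^d)$ be supported within distance $O(u)$ of $\bar p$ and within
distance $O(w)$ of $\bar q$, respectively, where $\bar p,\bar q\in[0,1]^d$. Then
$$\Bigl|\iint e^{\ii\lambda\kappa(p',q')}F(p')G(q')\,dp'\,dq'\Bigr|^2\lesssim
\Lambda^d\sum_{I'}\|F\|_{L^1(I')}^2\sum_{J'}\|G\|_{L^1(J')}^2,$$
where $I'$ and $J'$ run over grids of cubes of side $u/\Lambda$ and $w/\Lambda$.
\end{lemma}

\begin{proof}
Substitute $p'=\bar p+u\xi$ and $q'=\bar q+w\zeta$, and put
$$\tilde\kappa(\xi,\zeta):=
\frac{\kappa(p',q')-\kappa(p',\bar q)-\kappa(\bar p,q')+\kappa(\bar p,\bar q)}{uw}.$$
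This function satisfies (\ref{twist}) with the same $c_0$. On bounded sets, its
derivatives of each order are bounded independently of $u,w,\bar p,\bar q$. We
absorb the Jacobians and the unimodular factors depending on one variable into
$F$ and $G$. Now both supports are bounded, both grids have mesh $1/\Lambda$,
and the integral is $\int VG$ with
$$V(\zeta):=\int e^{\ii\lambda uw\tilde\kappa(\xi,\zeta)}F(\xi)\,d\xi.$$
Let $\chi\ge0$ be a fixed smooth cutoff that equals $1$ on all cubes $J'$
meeting the support of $G$. Summing Sobolev's inequality over these cubes gives
$$\sum_{J'}\sup_{J'}|V|^2\lesssim
\Lambda^d\sum_{|\gamma|\le d}\int\chi\,|\Lambda^{-|\gamma|}\partial^\gamma V|^2.$$
Each $\Lambda^{-|\gamma|}\partial^\gamma V$ is an integral like $V$, with an
additional amplitude whose derivatives are bounded. Expand the square and
integrate by parts $d+1$ times in $\zeta$, using (\ref{twist}). This bounds each
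integral on the right by a constant times
$$\iint\frac{|F(\xi)|\,|F(\tilde\xi)|}{(1+\Lambda|\xi-\tilde\xi|)^{d+1}}
\,d\xi\,d\tilde\xi\lesssim\sum_{I'}\|F\|_{L^1(I')}^2.$$
The Cauchy--Schwarz inequality over $J'$ finishes the proof.
\end{proof}

Next comes a variant of the fact that mean porous sets are small \cite{kr}. Let
$0<\eta<1$ and let $0\le a<b$ be integers. We call the interval $[a,b]$
\emph{$\eta$-porous for $E$ at $p$} if more than a fraction $\eta$ of
$B(p,2^{-a})$ has distance greater than $2^{-b}$ from $E$. It matters that the
intervals below can be long and can depend on $p$.

\begin{lemma}\label{porous}
For each $\eta$ there is $c_\eta>0$ such that the following holds for all
$E\subseteq[0,1)^n$, $N\ge2$ and $0<\ep<1$. For all $p\in E$ outside a set of
measure at most $\ep$, every family of pairwise disjoint subintervals of
$[0,N]$ that are $\eta$-porous for $E$ at $p$ has at most
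$c_\eta\log N\log(N/\ep)$ members.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eta$. For each
$\theta\in\{0,\frac13,\frac23\}^n$, the cubes
$$2^{-s}\bigl([0,1)^n+v+(-1)^s\theta\bigr)\qquad(s\in\Z,\ v\in\Z^n)$$
form a nested dyadic grid, in which we call $s$ the level. Every $B(p,2^{-a})$
lies in a cube of level $a-3$ of one of these grids.

Fix a grid and levels $-3\le s_0<s_1<\dots$. Let $G_l$ be the union of the cubes
of level $s_l$ that meet $E$, and put $\eta':=4^{-n}\eta$. Call the block
$[s_l,s_{l+1}]$ \emph{active} at a point if this point lies in a cube $Q$, of
level in $[s_l,s_{l+1}]$, with $|Q\setminus G_{l+1}|\ge\eta'|Q|$. Let $\chi_l$ be
the indicator function of the set of these points. It is constant on cubes of
level $s_{l+1}$.

Let $Q_0$ be a cube of level $s_l$. By considering the maximal cubes
$Q\subseteq Q_0$ as above, we get
$\eta'\int_{Q_0}\chi_l\le|Q_0\setminus G_{l+1}|$, and hence
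$$\int_{Q_0\cap G_{l+1}}(1+\eta'\chi_l)\le|Q_0|.$$
Induction on $l$ now gives $\int_E\prod_l(1+\eta'\chi_l)\le|G_0|\lesssim1$. By
Markov's inequality, for any fixed constant $C$, only $O(\log(N/\ep))$ blocks
are active at each point of $E$ outside a set of measure $\ep/(CN)$.

We apply this to each grid and to the blocks $[lm-3,(l+2)m-3]$, where
$m\le2(N+3)$ is a power of $2$ and $l\ge0$ runs over the integers of one parity.
These are $O(\log N)$ applications. So outside a set of measure $\ep$, there are
$O(\log N\log(N/\ep))$ active blocks in total.

Suppose that $[a,b]\subseteq[0,N]$ is $\eta$-porous at $p$. Choose $m$ with
$m/2<b-a+3\le m$ and put $l:=\lfloor a/m\rfloor$. The corresponding block
contains $[a-3,b]$. It is active at $p$ for a grid in which $B(p,2^{-a})$ lies in
a cube of level $a-3$. Since $b-a>m/8$, at most $16$ disjoint intervals lead to
the same block.
\end{proof}

An \emph{$N$-matching} is a set $M$ of pairs
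$\omega=(p,q)\in[0,1)^n\times[0,1)^n$ with $|\Phi(p,q)|\le2^{-N}$, such that
each dyadic cube of side $2^{-N}$ contains the first entry of at most one pair
and the second entry of at most one pair. From now on, dyadic cubes are those
of the standard grid. For $S\subseteq M$, put $\mu(S):=2^{-nN}\#S$.

Let $i,j\ge0$ be integers with $i+j\le N$, and write
$$u:=2^{-i},\qquad w:=2^{-j},\qquad h:=uw.$$
We partition $M$ into the \emph{cells of type $(i,j)$}, which are the sets
\begin{equation}\label{cell}
\{(p,q)\in M\mid p'\in I,\ q'\in J,\ vh\le p_n+\kappa(p',c_J)<(v+1)h\}.
\end{equation}
Here $v\in\Z$, the sets $I,J\subseteq[0,1)^d$ are dyadic cubes of sides $u$ and
$w$, and $c_I,c_J$ denote their centers. We write $\Pi_{i,j}(\omega)$ for the
cell of type $(i,j)$ containing $\omega$.

\begin{lemma}\label{cells}
Let $\Pi$ be the cell (\ref{cell}), and let $0\le t\le N-i-j$ be an integer.
\begin{enumerate}[(a)]
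\item We have $|\Phi(p,\tilde q)|\lesssim h$ for all
$(p,q),(\tilde p,\tilde q)\in\Pi$.
\item We have $\mu(\Pi)\lesssim h\min\{u,w\}^d$.
\item If $I'$ is a dyadic cube of side $2^{-t}u$, the pairs in $\Pi$ with
$p'\in I'$ lie in at most $2^t$ cells of type $(i+t,j)$.
\item If $J'$ is a dyadic cube of side $2^{-t}w$, the pairs in $\Pi$ with
$q'\in J'$ lie in $O(2^t)$ cells of type $(i,j+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p',\tilde p'\in I$ and $q',\tilde q'\in J$, we have
\begin{equation}\label{four}
\kappa(p',q')-\kappa(p',\tilde q')-\kappa(\tilde p',q')
+\kappa(\tilde p',\tilde q')=O(h).
\end{equation}
Hence $\Phi(p,\tilde q)-\Phi(\tilde p,\tilde q)$ differs by $O(h)$ from
$p_n+\kappa(p',c_J)-\tilde p_n-\kappa(\tilde p',c_J)$. As $2^{-N}\le h$, this
proves (a).

By (a), the first entries of the pairs in $\Pi$ lie within distance $O(h)$ of a
Lipschitz graph over $I$. This region meets $O(u^dh2^{nN})$ dyadic cubes of side
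$2^{-N}$. The same argument applies to the second entries and $J$, and (b)
follows.

Part (c) is clear from (\ref{cell}). For (d), we may assume $J'\subseteq J$. By
(\ref{four}), the function $p_n+\kappa(p',c_{J'})$ varies only by $O(h)$ on
$\Pi$, which gives the claim.
\end{proof}

Lemma \ref{sieve} will be useful in a cell if the relative masses of its
refinements of types $(i+t,j)$ and $(i,j+t)$ have a product well below
$2^{-(n+1)t}$. Lemma \ref{cells}(b) corresponds exactly to this threshold, with
nothing to spare. However, that bound has a corner along $i=j$, and there is
room for a strictly convex function of $i-j$ underneath the corner. The next
lemma uses this to gain a factor $2^{-H}$ in the product for all large $t$.

\begin{lemma}\label{scales}
Let $s,K,H$ be positive integers and $N:=225K^2H$. Suppose that $H$ exceeds a
suitable constant and that
$$H\ge2\log_2(1/\ep)\qquad\text{and}\qquad H\ge4s\log_2N.$$
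Let $M$ be an $N$-matching with $\mu(M)\ge\ep$. Then for at least a third of all
$\omega\in M$, there are integers $0\le m_1<\dots<m_{4K}\le N/3$ with the
following properties. For each $k<4K$, we have $m_{k+1}\ge m_k+s$, and there are
$i,j\ge0$ with $i+j=m_k$ such that
\begin{equation}\label{gain}
\begin{aligned}
\mu(\Pi_{i+t,j}(\omega))&\le
2^{-\frac{n+1}2t-\frac{i-j}Nt-\frac H2}\,\mu(\Pi_{i,j}(\omega)),\\
\mu(\Pi_{i,j+t}(\omega))&\le
2^{-\frac{n+1}2t+\frac{i-j}Nt-\frac H2}\,\mu(\Pi_{i,j}(\omega))
\end{aligned}
\end{equation}
for all integers $t$ with $m_{k+1}-m_k<t\le N-m_k$.
\end{lemma}

\begin{proof}
There are $O(1)$ non-empty cells of type $(0,0)$, and $2^{-H}\le2^{-H/2}\ep$. So
at least half of all $\omega$ satisfy
\begin{equation}\label{start}
\mu(\Pi_{0,0}(\omega))\ge2^{-H}.
\end{equation}
A cell of type $(i,j)$ is a union of $2^n$ cells of type $(i+1,j)$. Therefore
all $\omega$, except for a fraction of at most $2^n/N$, satisfy
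\begin{equation}\label{step}
\mu(\Pi_{i+1,j}(\omega))\ge N^{-3}\mu(\Pi_{i,j}(\omega))
\qquad\text{whenever }i+j<N.
\end{equation}
At least a third of all $\omega$ have both properties. Fix such an $\omega$, put
$\beta:=1/(15K)$, and define
$$\Theta(i,j):=-\log_2\mu(\Pi_{i,j}(\omega))
-\Bigl(\frac{n+1}2-\beta\Bigr)(i+j)-\frac{(i-j)^2}{2N}.$$
By Lemma \ref{cells}(b), the first term is at least
$\frac{n+1}2(i+j)+\frac d2|i-j|-O(1)$. Since $|i-j|\le N$ and $d\ge1$, we obtain
\begin{equation}\label{coercive}
\Theta(i,j)\ge\beta(i+j)-O(1).
\end{equation}
From (\ref{start}) and (\ref{step}), we get
\begin{equation}\label{slow}
\Theta(0,0)\le H\qquad\text{and}\qquad
\Theta(i+1,j)\le\Theta(i,j)+4\log_2N.
\end{equation}

For $1\le k\le4K$, let $m_k$ be the largest value of $i+j\le N$ for which
$\Theta(i,j)\le kH$. It exists by (\ref{slow}). By (\ref{coercive}), we have
$$m_k\le15K(4KH+O(1))\le75K^2H=N/3.$$
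Let $k<4K$, and choose $i,j$ with $i+j=m_k$ and $\Theta(i,j)\le kH$. Then
(\ref{slow}) gives $\Theta(i+s,j)\le(k+1)H$, so $m_{k+1}\ge m_k+s$.

If $m_{k+1}<m_k+t\le N$, then $\Theta(i+t,j)>(k+1)H\ge\Theta(i,j)+H$. Written
out, this says
$$\log_2\frac{\mu(\Pi_{i,j}(\omega))}{\mu(\Pi_{i+t,j}(\omega))}
>\frac{n+1}2t+\frac{i-j}Nt+\frac{t^2}{2N}-\beta t+H.$$
Since $t^2/(2N)-\beta t\ge-\beta^2N/2=-H/2$, we get the first inequality in
(\ref{gain}). The second one follows in the same way from
$\Theta(i,j+t)>\Theta(i,j)+H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We need constants $\eta>0$ and integers $s\ge s_1\ge1$ that depend only on $n$
and $\kappa$. They are fixed in Step 3, first $s_1$ and then $\eta$ and $s$. Put
$\ell:=\log_2(1/\ep)$ and
$$H:=\lceil6\ell\rceil,\qquad K:=\lceil20c_\eta\ell\log\ell\rceil,\qquad
N:=225K^2H=O(L(\ep)).$$
For small $\ep$, we have $N\le\ell^4$. Then the numerical hypotheses of Lemma
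\ref{scales} hold, and the bound in Lemma \ref{porous} is less than $K/2$.

\smallskip
\emph{Step 1: A large matching.}
Let $E^*$ be the set of all $p\in E$ such that $|E\cap Q|\ge\ep|Q|$ for every
dyadic cube $Q\subseteq[0,1)^n$ containing $p$. The maximal cubes violating this
inequality are disjoint, so $|E\setminus E^*|\le\ep$. Let $E^{**}$ be $E^*$ minus
the exceptional set that Lemma \ref{porous} gives for $E^*$. Define $F^*$ and
$F^{**}$ likewise.

Choose an $N$-matching $M\subseteq E^{**}\times F^{**}$ that is maximal under
inclusion. If $\mu(M)<\ep$, delete from $E^{**}$ the dyadic cubes of side
$2^{-N}$ containing a first entry of $M$, and from $F^{**}$ those containing a
second entry. By maximality, the remaining sets are as required. We therefore
assume $\mu(M)\ge\ep$, and we will show that $\mathcal I(E,F)\ge2^{-nN}$.

\smallskip
\emph{Step 2: A cell and two densities.}
Let $\omega=(p,q)$ be one of the pairs provided by Lemma \ref{scales}. The $K$
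intervals
$$[m_k-s_1,m_{k+1}+s]\subseteq[m_{k-1},m_{k+2}]\qquad(k=2,6,\dots,4K-2)$$
are pairwise disjoint. So one of them is $\eta$-porous neither for $E^*$ at $p$
nor for $F^*$ at $q$. Attach to $\omega$ the triple $(i,j,t_0)$, where $i,j$
belong to this $k$ as in Lemma \ref{scales} and $t_0:=m_{k+1}-m_k$.

There are at most $N^3$ possible triples. Hence there are a triple $(i,j,t_0)$,
a cell $\Pi$ of type $(i,j)$ and a non-empty set $S\subseteq\Pi$ of pairs with
this triple such that
\begin{equation}\label{share}
\mu(S)\ge\frac{\mu(\Pi)}{3N^3}.
\end{equation}
Let $u,w,h$ be as in (\ref{cell}), and put
$$m:=i+j\le N/3,\qquad r:=2^{s_1}h\le1,\qquad\sigma:=2^{-t_0-s}h.$$
Note that $t_0\ge s$.

For $\omega=(p,q)\in S$, let $\bar f_\omega$ be the uniform probability density
on $B(p,r)$. We modify it on each dyadic cube $Q$ of side $\sigma$. If all points
of $Q$ have distance greater than $\sigma$ from $E^*$, we discard the mass in
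$Q$. Otherwise, we choose a dyadic cube $Q^*$ of side $\sigma$ that meets $E^*$
and has distance $O(\sigma)$ from $Q$, and we spread the mass in $Q$ uniformly
over $E\cap Q^*$. Call the resulting density $f_\omega$.

By the choice of the interval, the discarded mass is at most $\eta$. The rest
has been moved by $O(\sigma)$. Each $Q^*$ is used $O(1)$ times and satisfies
$|E\cap Q^*|\ge\ep|Q^*|$. Thus, for a constant $c_1$,
\begin{equation}\label{bounded}
0\le f_\omega\lesssim\ep^{-1}h^{-n}\,1_{E\cap B(p,c_1r)}.
\end{equation}
Define $\bar g_\omega$ and $g_\omega$ in the same way from $q$ and $F$. Let $f$
and $g$ be the averages of $f_\omega$ and $g_\omega$ over $\omega\in S$.

Fix a real even Schwartz function $\psi$ on $\R$ whose Fourier transform
$\hat\psi$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
$$B_t(f,g):=\iint2^t\psi\bigl(2^t\Phi(p,q)/h\bigr)f(p)g(q)\,dp\,dq.$$
The image of $f(p)g(q)\,dp\,dq$ under $\Phi$ has a bounded continuous density,
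since for fixed $p',q'$ we get a convolution of two bounded functions with
bounded supports. As $t\to\infty$, the number $B_t(f,g)$ tends to $h$ times the
value of this density at $0$. By (\ref{bounded}), this yields
\begin{equation}\label{limit}
\lim_{t\to\infty}B_t(f,g)\lesssim\ep^{-2}h^{1-2n}\,\mathcal I(E,F).
\end{equation}

\smallskip
\emph{Step 3: Low frequencies.}
We show that $B_{t_0}(f,g)\ge2c_2$ for a constant $c_2>0$. Take any
$\omega=(p,q)$ and $\tilde\omega=(\tilde p,\tilde q)$ in $S$. Let $P$ and $Q$ be
independent random points with densities $\bar f_\omega$ and
$\bar g_{\tilde\omega}$. Given $P'$ and $Q'$, the variable $\Phi(P,Q)$ has the
triangular density
$$\xi\mapsto\frac1{2r}\max\Bigl\{0,1-\frac{|\xi-\xi_0|}{2r}\Bigr\},\qquad
\xi_0:=p_n-\tilde q_n+\kappa(P',Q').$$
By Lemma \ref{cells}(a), we can fix $s_1$ so large that always
$|\Phi(p,\tilde q)|\le r/2$. Since $\kappa$ is Lipschitz on bounded sets, the
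probability of $|\xi_0|\le r$ is then bounded below by a positive constant. So
$Y:=\Phi(P,Q)/h$ has a $1$-Lipschitz density whose value at $0$ is at least
$3c_2$, where $c_2>0$ does not depend on $\eta$ and $s$. As $\int\psi=1$ and
$t_0\ge s$, it follows that
$$B_{t_0}(\bar f_\omega,\bar g_{\tilde\omega})\ge3c_2-O(2^{-s}).$$

Given $P$, the variable $Y$ has density at most $1$, and the same holds given
$Q$. Discarding mass at most $\eta$ from each factor therefore changes $B_{t_0}$
by at most $2\eta\|\psi\|_1$. Moving $P$ and $Q$ by $O(\sigma)$ changes $2^{t_0}Y$
by $O(2^{-s})$. So it changes $2^{t_0}\psi(2^{t_0}Y)$ by
$$O\bigl(2^{-s}2^{t_0}(1+2^{t_0}|Y|)^{-2}\bigr),$$
which has expectation $O(2^{-s})$. Altogether,
$$B_{t_0}(f_\omega,g_{\tilde\omega})\ge3c_2-O(\eta+2^{-s}),$$
with an implicit constant independent of $\eta$ and $s$. We fix $\eta$ and $s$ so
that the right hand side is at least $2c_2$, and average over $\omega$ and
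$\tilde\omega$.

\smallskip
\emph{Step 4: High frequencies.}
Let $t>t_0$. With
$$F_\lambda(p'):=\int e^{\ii\lambda p_n}f(p)\,dp_n\qquad\text{and}\qquad
G_\lambda(q'):=\int e^{-\ii\lambda q_n}g(q)\,dq_n,$$
Fourier inversion shows that $\Delta_t:=|B_t(f,g)-B_{t-1}(f,g)|$ satisfies
\begin{equation}\label{fourier}
\Delta_t\lesssim h\int_{2^{t-1}\le h|\lambda|\le2^{t+1}}
\Bigl|\iint e^{\ii\lambda\kappa(p',q')}F_\lambda(p')G_\lambda(q')\,dp'\,dq'\Bigr|
\,d\lambda.
\end{equation}
For $z\in\R^d$, put
$$f_0(z):=h^{-d}\,\frac{\#\{(p,q)\in S\mid|p'-z|\le c_1r\}}{\#S}.$$
Then $f_0\le h^{-d}$ and $\int f_0\lesssim1$. By (\ref{bounded}) and the triangle
inequality, we have $\|f(z,\cdot)\|_{L^2(\R)}\lesssim\ep^{-1}h^{-1/2}f_0(z)$. Let
$a_t$ be the maximum of $\int_{I'}f_0$ over the dyadic cubes $I'$ of side
$2^{-t}u$. Minkowski's inequality and Plancherel's theorem give
$$\int_\R\sum_{I'}\|F_\lambda\|_{L^1(I')}^2\,d\lambda
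\lesssim\sum_{I'}\Bigl(\int_{I'}\|f(z,\cdot)\|_{L^2(\R)}\,dz\Bigr)^2
\lesssim\ep^{-2}h^{-1}a_t.$$
The same holds for $G_\lambda$, with the number $b_t$ defined analogously from
the second entries and the cubes of side $2^{-t}w$. Because
$r\lesssim\min\{u,w\}$, Lemma \ref{sieve} applies in (\ref{fourier}) with
$\Lambda=2^t$. The Cauchy--Schwarz inequality in $\lambda$ then yields
\begin{equation}\label{highlow}
\Delta_t\lesssim\ep^{-2}\bigl(2^{dt}a_tb_t\bigr)^{1/2}.
\end{equation}

Suppose first that $t\le N-m$. Every translate of a dyadic cube is covered by
$2^d$ dyadic cubes of the same size. So $a_t$ is at most a constant times the
largest proportion of pairs in $S$ with $p'$ in a single cube $I'$. By Lemma
\ref{cells}(c), these pairs lie in at most $2^t$ cells $\Pi_{i+t,j}(\omega)$ with
$\omega\in S$. Using (\ref{gain}) and (\ref{share}), and Lemma \ref{cells}(d) for
$b_t$, we obtain
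$$a_t\lesssim N^32^{-\frac d2t-\frac{i-j}Nt-\frac H2}\qquad\text{and}\qquad
b_t\lesssim N^32^{-\frac d2t+\frac{i-j}Nt-\frac H2}.$$
Hence $\Delta_t\lesssim\ep^{-2}N^32^{-H/2}\le\ep N^3$ by (\ref{highlow}).

If $t>N-m$, we use only $a_t\le(2^{-t}u/h)^d$ and $b_t\le(2^{-t}w/h)^d$. Then
(\ref{highlow}) gives $\Delta_t\lesssim\ep^{-2}2^{d(m-t)/2}$. Since $m\le N/3$,
the two cases add up to
$$\sum_{t>t_0}\Delta_t\lesssim\ep N^4+\ep^{-2}2^{-N/6}.$$
This tends to $0$ with $\ep$, because $\ell^3\le N\le\ell^4$ for small $\ep$.

By Step 3, the limit in (\ref{limit}) is therefore at least $c_2$ for small
$\ep$. Thus
$\mathcal I(E,F)\gtrsim\ep^2h^{2n-1}\ge\ep^22^{-2nN/3}$, and so
$\mathcal I(E,F)\ge2^{-nN}$ once $\ep$ is small enough.
\end{proof}

It remains to transfer the result from the model to $X$.

\begin{proof}[Proof of Theorem \ref{removal}]
Since $L(\ep/C)=O(L(\ep))$ for each constant $C\ge1$, we may assume that $\ep$ is
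small, and it is enough to delete measure $O(\ep|W|)$. We can therefore treat one
$r\in D$ at a time.

We choose coordinates $p$ and $q$, both near $0$, around two points at distance
$r$. In $\R^n$, we let them stand for the points $p$ and $(q',q_n+r)$, and we put
$$\kappa(p',q'):=\sqrt{r^2-\|p'-q'\|_2^2}-r.$$
In $S^n\subseteq\R^d\times\C$, we let them stand for the points
$$\Bigl(p',\sqrt{1-\|p'\|_2^2}\;e^{\ii p_n}\Bigr)\qquad\text{and}\qquad
\Bigl(q',\sqrt{1-\|q'\|_2^2}\;e^{\ii(q_n+r)}\Bigr),$$
and we put
$$\kappa(p',q'):=
\arccos\frac{\cos r-p'\cdot q'}{\sqrt{(1-\|p'\|_2^2)(1-\|q'\|_2^2)}}-r.$$
In both cases, $\dist-r$ is near the origin the product of $\Phi$ and a smooth
function without zeros.

The mixed Hessian of $\kappa$ at the origin is the identity matrix divided by
$r$ or by $\sin r$, respectively. Keep the quadratic Taylor polynomial of
$\kappa$ and multiply the remainder by a cutoff at a small scale. This leaves
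$\kappa$ unchanged near the origin and gives a function on $\R^d\times\R^d$ whose
mixed Hessian is everywhere close to that matrix. So (\ref{twist}) holds. By a
translation, we move the origin to the center of $[0,1)^n$.

We obtain two small balls $U,V\subseteq X$, with centers at distance $r$, such
that Proposition \ref{local} applies to sets $E_1\subseteq U$ and
$E_2\subseteq V$. For these sets, $\mathcal I(E_1,E_2)$ is comparable to
$\langle1_{E_1},T_r1_{E_2}\rangle$, and Lebesgue measure in the coordinates is
comparable to the measure of $X$.

The isometries of $X$ act transitively on the pairs at distance $r$. Hence there
are $O(|W|)$ isometric copies $U_l\times V_l$ of $U\times V$, with bounded
overlap, that cover all $(x,y)\in W\times W$ for which $|\dist(x,y)-r|$ is less
than a certain positive constant. Let $\mathcal I_l$ be the value of
$\mathcal I(E\cap U_l,E\cap V_l)$ in the corresponding coordinates. Then
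$\sum_l\mathcal I_l=O(e(E))$.

Take $N$ from Proposition \ref{local}. If $c$ is large enough, the hypothesis of
the theorem gives $e(E)\le\ep2^{-nN}|W|$. Then only $O(\ep|W|)$ indices satisfy
$\mathcal I_l\ge2^{-nN}$. For each of these, we delete all of $U_l$ from $E$. For
every other index, we delete the two sets given by Proposition \ref{local}. In
total, we have deleted measure $O(\ep|W|)$. Any two remaining points satisfy
$|\dist(x,y)-r|\gtrsim2^{-N}$. Since $N=O(L(\ep))$, this is at least
$e^{-cL(\ep)}$ for large $c$.
\end{proof}

\end{document}
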